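\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Seq}{\mathbf{Seq}}
\newcommand{\Disc}{\mathbf{Disc}}
\newcommand{\Ind}{\mathbf{Ind}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\id}{\mathrm{id}}

\title{The Locally Cartesian Closed Categories\\ of Topological Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steenrod's \emph{convenient} categories of topological spaces are cartesian closed, but none of those in use is locally cartesian closed. We show that no other choice of spaces can do better: in a locally cartesian closed full subcategory of $\Top$, either all spaces are discrete or all are indiscrete. We assume no closure properties of the subcategory and nothing about how its limits are formed, and we obtain a complete list of such subcategories. The proof uses two dependent products over identity types, and it also applies to locales and to models of extensional type theory. As a second result we determine the $T_1$ spaces over which sequential spaces form a cartesian closed slice.
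\end{abstract}

\section{Introduction}

It is often said that the defects of the category $\Top$ of topological spaces can be repaired by keeping only the right spaces. For function spaces this is true, as Steenrod explained \cite{steenrod}. But does the repair extend to \emph{families} of spaces? Fibrewise homotopy theory needs mapping spaces over a base, and Martin-L\"of's extensional type theory needs dependent products. Both ask for a category whose slices are cartesian closed, that is, for a \emph{locally cartesian closed category} (lccc). The known solutions add objects which are not topological spaces, such as subsequential spaces \cite{johnstone} or equilogical spaces \cite{bbs}. This leaves the question whether there is an lccc of genuine topological spaces \cite{nforum}, for instance one containing the CW complexes. Here we answer it for all full subcategories of $\Top$. Every example is equivalent to a full subcategory of $\Set$, and in particular none contains the unit interval.

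\paragraph{Earlier answers.}
The usual candidates are known to fail. Lewis showed that among compactly generated weak Hausdorff spaces only the open maps have dependent products \cite{lewis}. If the separation axiom is dropped, the slices over Hausdorff bases are cartesian closed \cite{day,boothbrown}, but the whole category is not even regular \cite{cmv}. May and Sigurdsson therefore work with two classes of spaces, a smaller one for bases and a larger one for total spaces \cite{ms}.

The result closest to ours is due to Herrlich \cite{herrlich}. It says that no non-trivial subcategory of $\Top$ which is itself topological over $\Set$ is a quasitopos. Being topological over $\Set$ is a strong hypothesis: it provides a structure on every subset and on every quotient set. It already fails for the weak Hausdorff spaces. We know of no earlier result which covers arbitrary full subcategories.

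\paragraph{The problem of missing spaces.}
A full subcategory can simply omit any given counterexample. It can also give its limits finer topologies than those of $\Top$, which is how compactly generated spaces come to be cartesian closed. So a general argument cannot prescribe any spaces, and cannot compute the topology of any pullback.

We work instead with objects which every lccc must contain. Given objects $X,Y$ and a point $x_0$ of $X$, they are written in type theory as
\begin{align*}
B &= \Sigma\, x:X.\ (\Id(x,x_0)\to X),\\
Z &= \Sigma\, (x,f):B.\ (\Id(f,\lambda e.\,x_0)\to Y).
\end{align*}
The object $B$ is $X$ with the point $x_0$ replaced by a whole copy of $X$. The inclusion of the original $X$ in $B$ is typically not locally closed, and Niefield showed that such inclusions have no dependent products in $\Top$ \cite{niefield}. This suggests looking at $Z$. We never determine its topology. We only show that the continuity of certain definable maps $X\to Z$ forces the continuity of one more, and that this last map isolates $x_0$ unless $Y$ is indiscrete.

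\paragraph{Plan of the paper.}
In Section 2 we introduce categories of spaces and the special dependent products that we need. Section 3 contains the argument just outlined. In Section 4 we ask which slices can be saved, and give an exact answer for sequential spaces over a $T_1$ base. In Section 5 we prove the classification and its counterparts for locales and for type theory. One lemma on sequences is proved in the appendix. We work in classical set theory with choice.

\section{Categories of Spaces}

\subsection{Definition}

In a category with a terminal object $1$, a \emph{point} of $Z$ is a morphism $1\to Z$. We write $|Z|$ for the set of points of $Z$, and $!$ for any morphism into $1$.

\begin{definition}
A \textbf{category of spaces} is a category $\C$ with a terminal object, together with a topology on each set $|Z|$, such that:
\begin{itemize}
\item[(i)] every morphism induces a continuous function on points;
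\item[(ii)] if $a,b$ are distinct points of $Z$ and $a\,!=b\,!:U\to Z$, then $U$ is initial.
\end{itemize}
An object $X$ is \textbf{spatial} if, for every $Z$, the function $\C(X,Z)\to\Top(|X|,|Z|)$ is a bijection.
\end{definition}

A full subcategory of $\Top$ which contains a one-point space is a category of spaces, and all its objects are spatial.

A full subcategory of locales which contains the terminal locale is also a category of spaces, where $|Z|$ is the usual space of points. Condition (ii) holds because $U\to 1$ is an epimorphism unless $U$ is the empty locale. A spatial locale is a spatial object, by the adjunction between spaces and locales.

\subsection{Partial Products}

We need dependent products only of constant families, and only along split monomorphisms. These are instances of partial products \cite{dt}.

\begin{definition}
Let $m:A\to B$ be a split monomorphism which has a pullback $g^*A\to T$ along every $g:T\to B$. A \textbf{partial product} of an object $Y$ over $m$ is a morphism $\pi:P\to B$ together with bijections
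\[
\{k:T\to P\mid \pi k=g\}\ \cong\ \C(g^*A,Y),
\]
natural in the object $g$ of $\C/B$. We write $[g,h]$ for the morphism which corresponds to $h:g^*A\to Y$.
\end{definition}

If $g=ma$ for some $a:T\to A$, then $g^*A$ is $T$, since $m$ is monic. Hence every morphism $T\to P$ over $ma$ is $[ma,h]$ for a unique $h:T\to Y$, and
\begin{equation}\label{nat}
[ma,h]\,t=[mat,ht]\qquad\text{for all } t:T'\to T.
\end{equation}
Each point $y$ of $Y$ gives a \emph{constant section} $\sigma_y=[\id_B,y\,!]:B\to P$ of $\pi$.

\begin{lemma}[Constant sections]\label{sections}
Let $P$ be a partial product of $Y$ over $m:A\to B$ in a category of spaces.
\begin{itemize}
\item[(1)] If $a\in|A|$ and $y\in|Y|$, then $\sigma_y\,ma=[ma,y]$.
\item[(2)] If $b\in|B|$ is not of the form $ma$, then $\sigma_y\,b$ does not depend on $y$.
\end{itemize}
\end{lemma}

\begin{proof}
By naturality $\sigma_y\,g=[g,y\,!]$ for every $g$, which gives (1). For (2), let $r$ be a retraction of $m$. The pullback $U=b^*A$ comes with a morphism $a:U\to A$ such that $ma=b\,!$. Then $mrb\,!=mrma=ma=b\,!$. The points $mrb$ and $b$ are distinct, so $U$ is initial. Hence there is only one morphism $U\to Y$.
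\end{proof}

\subsection{Partial Products as Types}

We call a category \emph{locally cartesian closed} if all its slices are cartesian closed. We do not require a terminal object.

As models of type theory we use categories with families (cwfs) \cite{dybjer}. A type $C$ in context $\Gamma$ has a \emph{display map} $\Gamma.C\to\Gamma$, whose sections are the terms of $C$. Display maps have pullbacks, given by substitution. We identify a closed type with the context consisting of that type alone. Our $\Pi$-types satisfy the $\beta$- and $\eta$-rules. Identity types are \emph{extensional} if $\Id(a,a')$ has a term only when $a=a'$, and then exactly one.

\begin{proposition}\label{exist}
The partial product of $Y$ over a split monomorphism $m:A\to B$ exists in each of the following situations.
\begin{itemize}
\item[(1)] $\C$ is an lccc with a terminal object.
\item[(2)] $\C$ is the category of contexts of a cwf with $\Pi$-types and extensional identity types, $m$ is a section of a display map, and $Y$ is a closed type. In this case $\pi$ can be taken to be a display map.
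\end{itemize}
\end{proposition}

\begin{proof}
For (1), apply the right adjoint of $m^*:\C/B\to\C/A$ to the projection $A\times Y\to A$.

For (2), let $B=A.C$ and let $m$ be the section given by a term $c$ of $C$. Let $M$ be the type $\Id(v,c)$ in context $B$, where $v$ is the last variable. By extensionality, a morphism $g:T\to B$ lifts to $B.M$ exactly when it factors through $m$, and the lift is unique. So $m$ is isomorphic to the display map of $M$, and we can take $g^*A=T.M[g]$.

Put $P=B.\Pi(M,Y)$. Morphisms $T\to P$ over $g$ are terms of $\Pi(M[g],Y)$ in context $T$. By the $\beta$- and $\eta$-rules these correspond to terms of $Y$ in context $T.M[g]$, that is, to morphisms $g^*A\to Y$. The correspondence is natural because application commutes with substitution.
\end{proof}

\section{Isolating a Point}

The only topological input is the following observation.

\begin{lemma}[Changing one value]\label{patch}
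Let $X$ and $Z$ be topological spaces and let $x_0$ be a non-isolated point of $X$. Let $u,w:X\to Z$ be functions with $u(x_0)=w(x_0)$. For $y\neq x_0$ define $v_y:X\to Z$ by
\[
v_y(x_0)=w(y),\qquad v_y(x)=u(x)\quad(x\neq x_0).
\]
If $w$ and all the $v_y$ are continuous, then $u$ is continuous.
\end{lemma}

\begin{proof}
Let $W\subseteq Z$ be open. Put $N=w^{-1}W$, which is open, and $S=u^{-1}W\setminus\{x_0\}$. For each $y\ne x_0$, the open set $v_y^{-1}W$ is $S\cup\{x_0\}$ if $y\in N$, and is $S$ if $y\notin N$. Likewise $u^{-1}W$ is $S\cup\{x_0\}$ if $x_0\in N$, and is $S$ if $x_0\notin N$.

Suppose that $x_0\in N$. As $x_0$ is not isolated, $N$ contains some $y\neq x_0$, and then $u^{-1}W=v_y^{-1}W$.

Suppose that $x_0\notin N$. If some $y\neq x_0$ also lies outside $N$, then again $u^{-1}W=v_y^{-1}W$. Otherwise $N=X\setminus\{x_0\}$. Choose any $y\neq x_0$, which is possible as $x_0$ is not isolated. Then $u^{-1}W=N\cap v_y^{-1}W$.

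In every case $u^{-1}W$ is open.
\end{proof}

\begin{proposition}\label{key}
Let $X$ be a spatial object of a category of spaces, let $x_0$ be a non-isolated point of $|X|$, and let $Y$ be any object. Suppose that the following partial products exist:
\begin{itemize}
\item the partial product $p:B\to X$ of $X$ over $x_0:1\to X$;
\item the partial product $\pi:Z\to B$ of $Y$ over the constant section $\sigma_{x_0}:X\to B$.
\end{itemize}
Then $|Y|$ is indiscrete.
\end{proposition}

\begin{proof}
We describe some points of $B$, use them to construct a morphism $X\to Z$, and extract from it a morphism $X\to Y$.

\paragraph{Points of $B$.}
Write $s_y:X\to B$ for the constant section given by $y\in|X|$, and put $s=s_{x_0}$. Let
\[
j=[x_0\,!,\id_X]:X\to B,
\]
which is the inclusion of the new copy of $X$. For $x,y\in|X|$ we have:
\begin{itemize}
\item[(a)] $s_y\,x=s\,x$ if $x\neq x_0$;
\item[(b)] $s_y\,x_0=[x_0,y]=j\,y$, and in particular $s\,x_0=j\,x_0$;
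\item[(c)] if $y\neq x_0$, then $j\,y$ is not of the form $s\,x$.
\end{itemize}
Here (a) is Lemma \ref{sections}(2), and (b) follows from Lemma \ref{sections}(1) and \eqref{nat}. For (c), suppose that $j\,y=s\,x$. Applying $p$ gives $x=x_0$. Then $[x_0,y]=[x_0,x_0]$ by (b), so $y=x_0$.

\paragraph{A morphism into $Z$.}
Fix points $z,z'$ of $Y$, and let $\tau_z,\tau_{z'}:B\to Z$ be their constant sections. Define functions $u,w:|X|\to|Z|$ by
\[
w(x)=\tau_{z'}\,j\,x,\qquad
u(x)=\begin{cases}\tau_z\,s\,x&\text{if }x\neq x_0,\\ \tau_{z'}\,s\,x_0&\text{if }x=x_0.\end{cases}
\]
The function $w$ is induced by a morphism, so it is continuous, and $w(x_0)=u(x_0)$ by (b).

Let $y\neq x_0$. We claim that the function $v_y$ of Lemma \ref{patch} is induced by the morphism $\tau_z\,s_y$. For $x\neq x_0$ we have $\tau_z\,s_y\,x=u(x)$ by (a). At $x_0$ we have
\[
\tau_z\,s_y\,x_0=\tau_z\,j\,y=\tau_{z'}\,j\,y=w(y).
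\]
The first equation is (b). The second follows from (c) and Lemma \ref{sections}(2), applied to $Z$. This proves the claim, so every $v_y$ is continuous.

By Lemma \ref{patch}, $u$ is continuous. Since $X$ is spatial, $u$ is induced by a morphism $k:X\to Z$.

\paragraph{A morphism into $Y$.}
The morphisms $\pi k$ and $s$ agree on points, so they are equal, again because $X$ is spatial. Hence $k=[s,h]$ for some $h:X\to Y$, and $u(x)=[s\,x,h\,x]$ by \eqref{nat}. On the other hand, Lemma \ref{sections}(1) gives $u(x)=[s\,x,z]$ for $x\neq x_0$, and $u(x_0)=[s\,x_0,z']$. Therefore
\[
h\,x_0=z',\qquad h\,x=z\quad(x\neq x_0).
\]
If an open subset of $|Y|$ contained $z'$ but not $z$, its inverse image under $h$ would be $\{x_0\}$, and $x_0$ would be isolated. So there is no such open set. As $z$ and $z'$ were arbitrary, $|Y|$ is indiscrete.
\end{proof}

\paragraph{The unit interval.}
For $X=[0,1]$ and $x_0=0$, the first partial product exists in $\Top$. Its underlying set is the disjoint union of $(0,1]$ and a copy $J$ of $[0,1]$, which $p$ sends to $0$. Its topology is generated by the inverse images under $p$ of open sets, and by the sets $V\cup(0,1]$ with $V$ open in $J$. This space $B$ is second countable and $T_1$, but the sequence $1/n$ converges to every point of $J$. The next section shows that sequences of this kind are the obstruction to cartesian closure of a slice.

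\section{Choosing a Base}

Let $\Seq$ be the category of sequential spaces. We use the following standard facts \cite{franklin,els}.
\begin{itemize}
\item $\Seq$ is coreflective in $\Top$, and the coreflection does not change the convergent sequences. So colimits are formed as in $\Top$, the regular epimorphisms are the quotient maps, and a sequence in a product or pullback converges exactly when it converges coordinatewise.
\item $\Seq$ is cartesian closed. So the product in $\Seq$ of a quotient map and an identity map is a quotient map.
\item Locally closed subspaces of sequential spaces are sequential. The restriction of a quotient map over a locally closed subspace of its codomain is a quotient map.
\end{itemize}
All products and pullbacks in this section are taken in $\Seq$.

\begin{definition}
A sequential $T_1$ space is \textbf{tame} if every sequence of distinct points converging to a point $b$ has a subsequence whose terms, together with $b$, form a locally closed Hausdorff subspace.
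\end{definition}

Sequential spaces in which limits of sequences are unique are tame. So are locally Hausdorff sequential spaces, such as the line with two origins. The space $B$ described at the end of Section 3 is not tame, because the closure of every subsequence of $1/n$ contains $J$.

\begin{lemma}\label{wild}
Let $B$ be a sequential $T_1$ space which is not tame. Then there are a point $b$, and a sequence of distinct points other than $b$ converging to $b$, whose set of terms $T$ has the following property. For every infinite $T'\subseteq T$, some sequence in $\overline{T'}\setminus(T\cup\{b\})$ converges to $b$.
\end{lemma}

The proof is in the appendix.

\begin{theorem}\label{slices}
For a sequential $T_1$ space $B$ the following are equivalent:
\begin{itemize}
\item[(1)] $\Seq/B$ is cartesian closed;
\item[(2)] for every $A\to B$, the functor $A\times_B-$ on $\Seq/B$ preserves quotient maps;
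\item[(3)] $B$ is tame.
\end{itemize}
\end{theorem}

\begin{proof}
We first compare (1) and (2). A left adjoint preserves regular epimorphisms, so (1) implies (2). Conversely, $A\times_B-$ always preserves sums, and it preserves coequalizers on underlying sets. Under (2) it therefore preserves all colimits. The category $\Seq/B$ is cocomplete and co-well-powered, and the maps $1\to B$ form a generating set. So the special adjoint functor theorem gives (1).

\paragraph{Tameness is sufficient.}
Assume (3). Let $q:Y'\to Y$ be a quotient map over $B$, and let $U\subseteq A\times_BY$ have an open inverse image in $A\times_BY'$. Suppose that $U$ is not open. Then some sequence outside $U$ converges to a point of $U$.

The image of this sequence in $B$ converges to a point $b$. Passing to a subsequence, we may assume that the image is constant or injective. A constant sequence converging to $b$ has the value $b$, since $B$ is $T_1$. In the injective case we use tameness and pass to a further subsequence. In both cases the sequence and its limit now lie over a locally closed Hausdorff subspace $S\subseteq B$.

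Let $A_S,Y_S,Y'_S$ be the parts lying over $S$. Then $Y'_S\to Y_S$ is a quotient map, and hence so is $A_S\times Y'_S\to A_S\times Y_S$. As $S$ is Hausdorff, $A_S\times_SY_S$ is a closed subspace of $A_S\times Y_S$, and its inverse image is $A_S\times_SY'_S$. Thus
\[
A_S\times_SY'_S\to A_S\times_SY_S
\]
is a quotient map, and $U\cap(A_S\times_SY_S)$ is open in $A_S\times_SY_S$. Our sequence converges in this space to a point of $U$ without entering $U$, which is a contradiction.

\paragraph{Tameness is necessary.}
Suppose that $B$ is not tame, and take $b$ and $T$ as in Lemma \ref{wild}. Let $Y'$ be the sum of the open subspace $B\setminus\{b\}$ and the sequential coreflection of $B\setminus T$. The two inclusions define a continuous surjection $q:Y'\to B$. We claim that it is a quotient map.

Let $F\subseteq B$ be such that $q^{-1}F$ is closed. Looking at the first summand, we see that $F\cup\{b\}$ is closed in $B$. Looking at the second, we see that $b\in F$ whenever some sequence in $F\setminus T$ converges to $b$.

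Suppose that $F$ is not closed. Then $b\notin F$, and some sequence in $F$ converges to $b$. By the previous paragraph this sequence is eventually in $T$. It takes infinitely many values, since $B$ is $T_1$. So $T'=F\cap T$ is infinite, and $\overline{T'}\subseteq F\cup\{b\}$. Lemma \ref{wild} now gives a sequence in $F\setminus T$ which converges to $b$. Hence $b\in F$, a contradiction. This proves the claim.

Let $\mathbb{N}_\infty$ be the one-point compactification of $\mathbb{N}$. Map it to $B$ by the sequence with terms $T$, sending $\infty$ to $b$. The pullback $\mathbb{N}_\infty\times_BY'$ is the sum of a part lying over $\mathbb{N}$ and a single point lying over $\infty$. So $\{\infty\}$ has an open inverse image, although it is not open in $\mathbb{N}_\infty$. Hence the pullback of $q$ is not a quotient map, and (2) fails.
\end{proof}

\section{The Classification}

An infinite cardinal $\kappa$ is a \emph{strong limit} if $\lambda<\kappa$ implies $2^\lambda<\kappa$. This includes $\aleph_0$. Let $\Disc_\kappa$ and $\Ind_\kappa$ be the categories of discrete and of indiscrete spaces with fewer than $\kappa$ points. We allow $\kappa=\infty$, meaning that there is no bound.

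\begin{theorem}\label{main}
Let $\C$ be a full subcategory of $\Top$ which is closed under homeomorphism and contains a non-empty space. Then $\C$ is locally cartesian closed if and only if it is one of the following:
\begin{itemize}
\item the spaces with exactly one point;
\item the spaces with at most one point;
\item $\Disc_\kappa$ or $\Ind_\kappa$, where $\kappa$ is a strong limit or $\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose first that $\C$ is locally cartesian closed. In particular it has pullbacks.

\paragraph{The terminal object.}
Take a non-empty $X$ in $\C$ and a constant map $c:X\to X$. Any two maps into $X$ become equal after composition with $c$, so the pullback of $c$ along itself is a product $X\times X$ in $\C$. Pulling back the diagonal along $\langle\id,c\rangle$ gives an equalizer $E$ of $\id$ and $c$. Every object of $\C$ has exactly one map into $E$. All constant maps $X\to E$ belong to $\C$, so $E$ has exactly one point. Thus $\C$ is a category of spaces in which all objects are spatial.

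\paragraph{The dichotomy.}
Suppose that some $X$ in $\C$ is not discrete, so that it has a non-isolated point. By Propositions \ref{exist}(1) and \ref{key}, every $Y$ in $\C$ is indiscrete. Hence the spaces in $\C$ are all discrete or all indiscrete. In either case every function between two of them is continuous, and $\C$ is determined by the class $K$ of their cardinalities.

\paragraph{The cardinalities.}
If $K\subseteq\{0,1\}$, we are in one of the first two cases. Otherwise some $Y$ in $\C$ has two distinct points. Every subset of an object $X$ is then the set on which two maps $X\to Y$ agree. The functor $|-|=\C(1,-)$ preserves equalizers, so $K$ is downward closed. In particular $2\in K$. The exponential $2^X$ in $\C$ has as points all functions $X\to2$, so $K$ is closed under $\lambda\mapsto2^\lambda$. Hence $K$ consists either of all cardinals or of those below a strong limit.

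\paragraph{The converse.}
The first two categories are equivalent to the chains with one and two elements, which are lcccs. The others are equivalent to the category of sets of size less than $\kappa$, which is closed under finite limits in $\Set$. Given functions $E\to A\to B$ in this category, the dependent product of $E$ along $A\to B$ has size at most
\[
|B|\cdot(|E|+1)^{|A|}\ \le\ |B|\cdot2^{(|E|+1)\cdot|A|}\ <\ \kappa.
\]
So the category is also closed under dependent products.
\end{proof}

\begin{corollary}
No full subcategory of $\Top$ which contains the unit interval is locally cartesian closed. The same holds if the interval is replaced by any space that is neither discrete nor indiscrete.
\end{corollary}

Passing to locales does not avoid the obstruction.

\begin{corollary}
In a locally cartesian closed full subcategory of locales which contains the terminal locale, every spatial locale is discrete.
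\end{corollary}

\begin{proof}
If $X$ is spatial and not discrete, then $|X|$ has a non-isolated point. Propositions \ref{exist}(1) and \ref{key}, with $Y=X$, show that $|X|$ is indiscrete. A sober indiscrete space has at most one point, so $|X|$ is discrete after all.
\end{proof}

Neither does it help to admit only some continuous maps as dependent types. Recall that a cwf is \emph{democratic} if every context is isomorphic to a closed type.

\begin{corollary}
Let $\C$ be a small full subcategory of $\Top$ which contains a non-empty space.
\begin{itemize}
\item[(1)] If $\C$ is the category of contexts of a cwf with $\Pi$-types and extensional identity types, then the closed types are all discrete or all indiscrete.
\item[(2)] $\C$ is the category of contexts of a democratic cwf with $\Pi$-types, $\Sigma$-types and extensional identity types if and only if its closure under homeomorphism occurs in the list of Theorem \ref{main}.
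\end{itemize}
\end{corollary}

\begin{proof}
For (1), the empty context is terminal, hence a one-point space. Let $X$ and $Y$ be closed types, and let $x_0$ be a non-isolated point of $X$. It is a section of the display map $X\to1$, so Proposition \ref{exist}(2) gives the partial product $p:B\to X$, with $p$ a display map. The morphism $\sigma_{x_0}$ is a section of $p$, so the same proposition gives $Z$. By Proposition \ref{key}, $Y$ is indiscrete.

For (2), a small category is the category of contexts of such a cwf exactly when it is an lccc with a terminal object. This is the correspondence of Seely \cite{seely}, in the form established by Hofmann \cite{hofmann} and by Clairambault and Dybjer \cite{cd}. Now apply Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bbs} A. Bauer, L. Birkedal and D. S. Scott. Equilogical spaces. \emph{Theoret. Comput. Sci.} 315 (2004), 35--59.

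\bibitem{boothbrown} P. I. Booth and R. Brown. Spaces of partial maps, fibred mapping spaces and the compact-open topology. \emph{General Topology Appl.} 8 (1978), 181--195.

\bibitem{cmv} F. Cagliari, S. Mantovani and E. M. Vitale. Regularity of the category of Kelley spaces. \emph{Appl. Categ. Structures} 3 (1995), 357--361.

\bibitem{cd} P. Clairambault and P. Dybjer. The biequivalence of locally cartesian closed categories and Martin-L\"of type theories. In \emph{Typed Lambda Calculi and Applications}, LNCS 6690, 2011.

\bibitem{day} B. Day. A reflection theorem for closed categories. \emph{J. Pure Appl. Algebra} 2 (1972), 1--11.

\bibitem{dybjer} P. Dybjer. Internal type theory. In \emph{Types for Proofs and Programs}, LNCS 1158, 1996, 120--134.

\bibitem{dt} R. Dyckhoff and W. Tholen. Exponentiable morphisms, partial products and pullback complements. \emph{J. Pure Appl. Algebra} 49 (1987), 103--116.

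\bibitem{els} M. Escard\'o, J. Lawson and A. Simpson. Comparing cartesian closed categories of (core) compactly generated spaces. \emph{Topology Appl.} 143 (2004), 105--145.

\bibitem{franklin} S. P. Franklin. Spaces in which sequences suffice. \emph{Fund. Math.} 57 (1965), 107--115.

\bibitem{gs} J. Ginsburg and B. Sands. Minimal infinite topological spaces. \emph{Amer. Math. Monthly} 86 (1979), 574--576.

\bibitem{herrlich} H. Herrlich. Are there convenient subcategories of Top? \emph{Topology Appl.} 15 (1983), 263--271.

\bibitem{hofmann} M. Hofmann. On the interpretation of type theory in locally cartesian closed categories. In \emph{Computer Science Logic}, LNCS 933, 1995, 427--441.

\bibitem{johnstone} P. T. Johnstone. On a topological topos. \emph{Proc. London Math. Soc.} 38 (1979), 237--271.

\bibitem{lewis} L. G. Lewis. Open maps, colimits, and a convenient category of fibre spaces. \emph{Topology Appl.} 19 (1985), 75--89.

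\bibitem{ms} J. P. May and J. Sigurdsson. \emph{Parametrized Homotopy Theory}. American Mathematical Society, 2006.

\bibitem{nforum} Is there a locally cartesian closed category of topological spaces? nForum discussion 8629, \url{https://nforum.ncatlab.org/discussion/8629}.

\bibitem{niefield} S. B. Niefield. Cartesianness: topological spaces, uniform spaces, and affine schemes. \emph{J. Pure Appl. Algebra} 23 (1982), 147--167.

\bibitem{seely} R. A. G. Seely. Locally cartesian closed categories and type theory. \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 33--48.

\bibitem{steenrod} N. E. Steenrod. A convenient category of topological spaces. \emph{Michigan Math. J.} 14 (1967), 133--152.

\end{thebibliography}

\appendix
\section{Proofs of Section 4}

\begin{proof}[Proof of Lemma \ref{wild}]
Choose a sequence of distinct points, converging to some $b$, which has no subsequence of the kind required for tameness. Discarding at most one term, we may assume that $b$ is not among its terms. Every enumeration without repetitions of an infinite set of its terms again converges to $b$.

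By a theorem of Ginsburg and Sands \cite{gs}, every infinite $T_1$ space has a countably infinite subspace whose topology is discrete or cofinite. Let $T_0$ be such a subspace of the set of terms.

\paragraph{The cofinite case.}
Choose $T\subseteq T_0$ such that $T$ and $T_0\setminus T$ are both infinite. The closure of any infinite $T'\subseteq T$ contains $T_0$. So an enumeration of $T_0\setminus T$ is a sequence as required.

\paragraph{The discrete case.}
Put $T=T_0$ and let $T'\subseteq T$ be infinite. Since $T$ is discrete, $\overline{T'}\cap T=T'$. Each $t\in T'$ has an open neighbourhood $V$ with $V\cap T'=\{t\}$, and then
\[
V\cap\overline{T'}\subseteq\overline{\{t\}}=\{t\}.
\]
So the points of $T'$ are isolated in $\overline{T'}$. Hence $C=\overline{T'}\setminus T'$ is closed in $B$. It contains $b$ and is disjoint from $T$.

Suppose that $b$ is isolated in $C$, say $V\cap C=\{b\}$ with $V$ open. Then
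\[
V\cap\overline{T'}=\{b\}\cup(V\cap T')
\]
is locally closed. It is Hausdorff, because each of its points other than $b$ is both open and closed in it. Moreover $V\cap T'$ is infinite, so it is the set of terms of a subsequence. This contradicts our choice of sequence.

Therefore $C\setminus\{b\}$ is not closed in $C$. As $C$ is sequential, some sequence in $C\setminus\{b\}$ converges to $b$. This sequence lies in $\overline{T'}\setminus(T\cup\{b\})$, as required.
\end{proof}

\end{document}
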